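\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}}
\newcommand{\hd}{\hat\delta}
\newcommand{\type}{\operatorname{type}}

\begin{document}
\title{A short proof of the Treglown--Zhao theorem on perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treglown and Zhao showed that the minimum $\ell$-degree threshold for perfect matchings in $k$-uniform hypergraphs is the larger of an exact parity threshold and the asymptotic threshold for perfect fractional matchings. We give a short, self-contained proof. It needs no separate construction for the extremal case, no regularity lemma and no nibble theorem. The only outside result used to find the matching is Azuma's inequality.
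\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. A \emph{matching} in $H$ is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers every vertex. The \emph{minimum $\ell$-degree} $\delta_\ell(H)$ is the largest $d$ such that every set of $\ell$ vertices lies in at least $d$ edges. For $k\ge3$, $1\le\ell\le k-1$ and $n\in k\mathbb N$, write $m_\ell(k,n)$ for the least integer $m$ such that $\delta_\ell(H)\ge m$ forces a perfect matching in an $n$-vertex $k$-graph $H$. Two obstructions govern this threshold.

The first is parity. Let $V$ be a set of $n$ vertices, $A\subseteq V$ and $p\in\{0,1\}$. For $W\subseteq V$ of size divisible by $k$, put
\[
\pi_{A,p}(W):=|W\cap A|-p\,|W|/k \pmod 2 .
\]
This function is additive over disjoint unions. Let $\mathcal B(A,p)$ be the $k$-graph on $V$ whose edges are the $k$-sets $e$ with $\pi_{A,p}(e)=0$, that is, with $|e\cap A|\equiv p \pmod 2$. If $\pi_{A,p}(V)=1$, then $\mathcal B(A,p)$ has no perfect matching. The $k$-graphs obtained in this way form the family $\Hext(n,k)$ of~\cite{tz}, and $\delta(n,k,\ell)$ denotes the largest minimum $\ell$-degree of a member of this family.

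The second obstruction is the lack of a \emph{perfect fractional matching}, which is a function $w:E(H)\to[0,1]$ with $\sum_{e\ni v}w(e)=1$ for every vertex $v$. Let $c^*_{k,\ell}$ be the least $c$ such that, for each $\theta>0$ and all large $n$, every $n$-vertex $k$-graph with $\delta_\ell(H)\ge(c+\theta)\binom{n-\ell}{k-\ell}$ has one.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} found $m_{k-1}(k,n)$ for large $n$, and Treglown and Zhao~\cite{tz1,tz2} extended this to $\ell\ge k/2$. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afh} expressed $m_\ell(k,n)$ asymptotically in terms of $c^*_{k,\ell}$ for every $\ell$. Our subject is the following sharper form of their result.

\begin{thm}[Treglown and Zhao {\cite[Theorem 2]{tz}}]\label{main}
Let $k\ge3$ and $1\le\ell\le k-1$ be fixed. As $n\in k\mathbb N$ tends to infinity,
\[
m_\ell(k,n)=\max\left\{\delta(n,k,\ell)+1,\ (c^*_{k,\ell}+o(1))\binom{n-\ell}{k-\ell}\right\}.
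\]
\end{thm}

The recent proofs of Feige's conjecture by Fu et al.\ and by Nie and Wei imply that $c^*_{k,\ell}=1-(1-1/k)^{k-\ell}$; Milojevi\'c and Sudakov~\cite{ms} give a short account. Theorem~\ref{main} therefore yields $m_\ell(k,n)=\delta(n,k,\ell)+1$ for large $n$ whenever $(1-1/k)^{k-\ell}>1/2$. Han, Lu, Wang and Yuan have settled the remaining exact thresholds (see the introduction of~\cite{hlwy}). We use none of these developments.

The proof in~\cite{tz} has four ingredients: a stability lemma, the absorbing lemma of Lo and Markstr\"om~\cite{lo}, a regularity-based rounding lemma of K\"uhn, Osthus and Townsend~\cite{kot}, and the theorem of~\cite{tz1} on hypergraphs close to $\Hext(n,k)$. We assume none of them. Three ideas make the proof short.

First, we round fractional matchings one edge at a time. We take any perfect fractional matching of the uncovered vertices, draw one edge from it, and repeat. All uncovered vertices are equally likely to be hit, so the suitably normalised degrees are submartingales. The degree condition thus survives until only a bounded number of vertices remain.

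Second, stability comes from resampling. If two vertices cannot be exchanged, then, up to a parity correction, the indicator function of $E(H)$ hardly depends on its first argument. Being symmetric, it hardly depends on any argument, so it is almost constant. This replaces the case analysis, the induction on edge types and the binomial estimates in \cite[Lemma 10]{tz}.

Third, one absorbing matching handles every small leftover set of the correct parity, whether or not $H$ is close to $\Hext(n,k)$. A single reserved edge corrects the parity at the end, so the extremal theorem of~\cite{tz1} is not needed.

Several components are borrowed. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi (see~\cite{rrs}), and vertex exchange comes from~\cite{lo}. Our linked pairs, their connectors and the sets $X,Y$ in Lemma~\ref{structure} are those of \cite[Lemmas 9 and 10]{tz}. The absorbers are a two-part case of Han's lattice-based absorbers~\cite{han}. Correcting divisibility with a few edges appears in Keevash, Knox and Mycroft~\cite{kkm} and in the structural theorem of Han and Treglown~\cite{ht}, which is the earlier work closest to our overall plan. The statement of Lemma~\ref{almost} is known: Chang, Ge, Han and Wang~\cite{cghw} proved a sharper one using regularity and absorption. Kwan, Safavi and Wang~\cite{ksw} studied a random greedy matching guided by a well-distributed fractional matching, and Joos and Xie~\cite{jx} renew such a fractional matching in rounds when counting tight Hamilton cycles. Here it is renewed at every step and may be arbitrary. Finally, resampling coordinates in turn is the standard hybrid argument for product spaces.

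\medskip
\noindent\textbf{Notation:}
For an $n$-vertex $k$-graph $H$ put $\hd_\ell(H):=\delta_\ell(H)/\binom{n-\ell}{k-\ell}$. Double counting gives $\hd_1(H)\ge\dots\ge\hd_{k-1}(H)$. The subhypergraph induced by $U$ is $H[U]$. A matching $M$ \emph{absorbs} a set $W$ if $W\cap V(M)=\emptyset$ and $H[V(M)\cup W]$ has a perfect matching. Throughout,
\[
\alpha:=(4k)^{-k-2}.
\]

\section{Proof of Theorem~\ref{main}}
The bound $m_\ell(k,n)\ge\delta(n,k,\ell)+1$ holds by construction, and the fractional lower bound is checked in Section~\ref{lower}. For the upper bound we prove a more general statement.

\begin{thm}\label{general}
Let $k\ge3$, $1\le\ell\le k-1$ and $\theta>0$, and let $n\in k\mathbb N$ be sufficiently large. Suppose that $H$ is an $n$-vertex $k$-graph with
\[
\hd_1(H)\ge(1-\alpha)/2\quad\text{and}\quad \hd_\ell(H)\ge c^*_{k,\ell}+\theta .
\]
Then $H$ has a perfect matching or is a subhypergraph of a member of $\Hext(n,k)$.
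\end{thm}

To apply it, choose $A$ of odd size within $1$ of $n/2$. Every $(k-1)$-set lies in at least $n/2-k$ edges of $\mathcal B(A,0)$, so $\delta(n,k,\ell)\ge(1/2-o(1))\binom{n-\ell}{k-\ell}$. Hence, if $\delta_\ell(H)>\delta(n,k,\ell)$, then $\hd_1(H)\ge1/2-o(1)$, and $H$ lies in no member of $\Hext(n,k)$. If also $\hd_{\ell'}(H)\ge c^*_{k,\ell'}+\theta$ for some $1\le\ell'\le k-1$, then Theorem~\ref{general} gives a perfect matching for large $n$. This is the two-degree statement \cite[Theorem 4]{tz}, whose case $k=2$ follows from Dirac's theorem. Taking $\ell'=\ell$ gives the upper bound in Theorem~\ref{main}.

Theorem~\ref{general} rests on two lemmas, which are proved in the subsections below.

\begin{lemma}\label{almost}
For all $1\le\ell\le k-1$ and $\theta>0$ there is an $m$ such that every $k$-graph $H$ with $\hd_\ell(H)\ge c^*_{k,\ell}+\theta$ has a matching that misses at most $m$ vertices.
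\end{lemma}

\begin{lemma}\label{absorb}
Let $k\ge3$ and $m\in\mathbb N$, and let $n$ be sufficiently large. Let $H$ be a $k$-graph on an $n$-set $V$ with $\hd_1(H)\ge(1-\alpha)/2$. Then there are $A\subseteq V$ and $p\in\{0,1\}$ with the following property. For every set $D$ of at most $k$ vertices, $H[V\setminus D]$ has a matching $M$ of at most $n^{1/3}$ edges that absorbs, in $H$, every $W\subseteq V\setminus V(M)$ with
\begin{equation}\label{good}
|W|\le m,\qquad k\text{ dividing }|W|,\qquad \pi_{A,p}(W)=0 .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{general}]
Take $m$ from Lemma~\ref{almost}, applied with $\theta/2$. Take $A$ and $p$ from Lemma~\ref{absorb}, applied with $m+k$, and write $\pi:=\pi_{A,p}$. Let $D$ be an edge with $\pi(D)=1$ if there is one, and let $D:=\emptyset$ otherwise. Let $M$ be the matching given by Lemma~\ref{absorb} for $D$.

Deleting the $O(n^{1/3})$ vertices of $D\cup V(M)$ lowers $\hd_\ell$ by $o(1)$. By Lemma~\ref{almost}, the remaining $k$-graph has a matching $M'$ whose uncovered set $W$ has size at most $m$. Note that $k$ divides $|W|$.

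If $\pi(W)=0$, then $M$ absorbs $W$. Adding $M'$, and $D$ if it is an edge, gives a perfect matching. If $\pi(W)=1$ and $D$ is an edge, then $M$ absorbs $W\cup D$, and adding $M'$ gives a perfect matching. In the remaining case, $\pi(W)=1$ and $\pi$ vanishes on every edge. Then $H\subseteq\mathcal B(A,p)$ and $\pi(V(H))=\pi(W)=1$, so $\mathcal B(A,p)\in\Hext(n,k)$.
\end{proof}

\subsection{Proof of Lemma~\ref{almost}}
We use Azuma's inequality~\cite{azuma} in its usual one-sided form: if $\rho_0,\dots,\rho_T$ is a submartingale with $|\rho_{j+1}-\rho_j|\le K$ for all $j$, and $\lambda>0$, then
\[
\mathbb P(\rho_T\le\rho_0-\lambda)\le\exp\bigl(-\lambda^2/(2TK^2)\bigr).
\]
Implicit constants in this subsection depend only on $k$.

Put $c:=c^*_{k,\ell}+\theta/2$ and $r:=k-\ell$. Choose $m_0$ so large that $m_0^{-1/4}\le\theta/2$, that every $k$-graph on at least $m_0$ vertices with $\hd_\ell\ge c$ has a perfect fractional matching, and that the estimates below hold for $n>3m_0$. It suffices to show, by induction on $n$, that every $n$-vertex $k$-graph $H$ with
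\begin{equation}\label{ind}
\hd_\ell(H)\ge c+m_0^{-1/4}-n^{-1/4}
\end{equation}
has a matching missing at most $3m_0$ vertices. This is trivial for $n\le3m_0$, so let $n>3m_0$.

Set $T:=\lceil n/(2k)\rceil$, so that $n/3\le n-kT\le n/2$. Starting from $U_0:=V(H)$, define random sets $U_1,\dots,U_T$ as follows. If $H[U_j]$ has no perfect fractional matching, the process \emph{stalls} and $U_{j+1}:=U_j$. Otherwise fix a perfect fractional matching $w$ of $H[U_j]$, draw an edge $e$ with probability $kw(e)/|U_j|$, and set $U_{j+1}:=U_j\setminus e$. Each vertex of $U_j$ then lies in $e$ with probability exactly $k/|U_j|$.

Fix an $\ell$-set $S\subseteq V(H)$. Let $d_j$ count the $r$-sets $R\subseteq U_j$ with $R\cup S\in E(H)$; we do not require $S\subseteq U_j$. Put
\[
f(u):=\frac{u(u-k)\cdots(u-(r-1)k)}{r!}\qquad\text{and}\qquad \rho_j:=\frac{d_j}{f(|U_j|)} .
\]
Condition on the process up to time $j$, suppose that it has not stalled, and let $u:=|U_j|$. Since $f(u-k)=(1-rk/u)f(u)$,
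\[
\rho_{j+1}-\rho_j=\frac{(rk/u)\,d_j-(d_j-d_{j+1})}{f(u-k)} .
\]
Each $R$ meets $e$ with probability at most $rk/u$, so the numerator has nonnegative expectation. Both of its terms are $O(n^{r-1})$, while the denominator is $\Omega(n^r)$. Thus $(\rho_j)$ is a submartingale with increments $O(1/n)$, and
\[
\mathbb P(\rho_T\le\rho_0-n^{-1/3})\le\exp(-\Omega(n^{1/3})).
\]

There are at most $n^\ell$ sets $S$, so some outcome has $\rho_T>\rho_0-n^{-1/3}$ for all of them. For $n/3\le u\le n$ we have $f(u)=(1+O(1/n))\binom{u-\ell}{r}$. In this outcome, therefore,
\[
\hd_\ell(H[U_T])\ge\hd_\ell(H)-2n^{-1/3}\ge c+m_0^{-1/4}-(n/2)^{-1/4}\ge c .
\]
As $|U_T|\ge n/3>m_0$, the $k$-graph $H[U_T]$ has a perfect fractional matching. A stalled process never moves again, so the process did not stall. Hence it removed $T$ disjoint edges, and $|U_T|\le n/2$. The last display now shows that $H[U_T]$ satisfies \eqref{ind} with $|U_T|$ in place of $n$, and the induction hypothesis completes the proof.\qed

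\subsection{Proof of Lemma~\ref{absorb}}
Let $H$ be as in the lemma. It is convenient to count ordered tuples. We call a tuple in $V^k$ an edge if its entries are distinct and form an edge of $H$. Let $\mu$ be the uniform probability measure on $V^{k-1}$, and let $N(v)$ be the set of $S\in V^{k-1}$ for which $(v,S)$ is an edge. Since $n$ is large, $\mu(N(v))\ge1/2-\alpha$ for every $v$.

Write $u\sim v$ if $\mu(N(u)\cap N(v))\ge\alpha$. Call $u$ and $v$ \emph{linked} if $u\sim v$, or if $u\sim z\sim v$ for at least $\alpha n$ vertices $z$. Once a set $A$ is chosen, the \emph{type} of a tuple is the number of its entries in $A$.

\begin{lemma}\label{structure}
There are a partition $V=A\cup B$ and $p\in\{0,1\}$ such that
\begin{enumerate}[{\rm (i)}]
\item any two vertices in the same part are linked;
\item either $A=\emptyset$ and $p=0$, or for each $i\in\{p,p+2\}$ at least $\alpha n^k$ tuples of type $i$ are edges.
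\end{enumerate}
\end{lemma}

\begin{proof}
If all pairs are linked, take $A=\emptyset$ and $p=0$. Otherwise fix an unlinked pair $x,y$ and put
\[
N:=N(x),\qquad X:=\{v:v\not\sim y\},\qquad Y:=\{v:v\not\sim x\}.
\]
Then $x\not\sim y$ and $|X\cup Y|\ge(1-\alpha)n$.

Whenever $u\not\sim v$, the sets $N(u)$ and $N(v)$ have intersection of measure less than $\alpha$, and so union of measure at least $1-3\alpha$. Hence $\mu(N(u))\le1/2+2\alpha$, and $N(u)$ differs from the complement $\overline{N(v)}$ in measure at most $4\alpha$. Applying this twice for $v\in X$ (where $v\not\sim y\not\sim x$) and once for $v\in Y$ gives
\begin{equation}\label{twins}
\mu(N(v)\triangle N)\le8\alpha\quad(v\in X),\qquad
\mu(N(v)\triangle\overline N)\le8\alpha\quad(v\in Y).
\end{equation}
Let $A$ consist of the vertices $v$ for which at least half of $N(v)$ lies in $N$, and let $B:=V\setminus A$. By \eqref{twins}, $X\subseteq A$ and $Y\subseteq B$. If $v\in A$ and $z\in X$, or if $v\in B$ and $z\in Y$, then
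\[
\mu(N(v)\cap N(z))\ge\tfrac12\left(\tfrac12-\alpha\right)-8\alpha\ge\alpha ,
\]
so $v\sim z$. Thus (i) will follow once we show that $|X|,|Y|\ge\alpha n$.

Define a symmetric function $g:V^k\to\mathbb Z_2$ by
\[
g(\mathbf v):=\type(\mathbf v)+\mathbf 1[\mathbf v\text{ is not an edge}].
\]
By \eqref{twins}, for each $v\in X\cup Y$ the identity
\[
g(v,S)=\type(S)+\mathbf 1[S\in N]
\]
fails for at most an $8\alpha$ fraction of the tuples $S$. So it fails for at most a $9\alpha$ fraction of all pairs $(v,S)$. Its right side does not involve $v$. Hence resampling the first entry of a uniformly random tuple changes $g$ with probability at most $18\alpha$, and by symmetry the same holds for every entry.

Now take independent uniform tuples $\mathbf u,\mathbf v\in V^k$ and turn $\mathbf u$ into $\mathbf v$ one entry at a time. Each of the $k$ steps is such a resampling, so $\mathbb P(g(\mathbf u)\ne g(\mathbf v))\le18k\alpha$. Fix $\mathbf u$ so that this bound still holds, and let $p:=g(\mathbf u)$. Then, for all but at most $18k\alpha n^k$ tuples $\mathbf v$,
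\begin{equation}\label{parity}
\mathbf v\text{ is an edge}\iff\type(\mathbf v)\equiv p\pmod 2 .
\end{equation}

Every $v\in X\cup Y$ has $\mu(N(v))\le1/2+2\alpha$, so the proportion of tuples that are edges lies between $1/2-\alpha$ and $1/2+3\alpha$. Suppose that $A$ or $B$ has fewer than $n/(4k)$ vertices. Then at least $3/4$ of all tuples have the same type. By \eqref{parity}, the proportion of edges is then at least $3/4-18k\alpha$ or at most $1/4+18k\alpha$, a contradiction.

Hence $|A|,|B|\ge n/(4k)$. It follows that $|X|,|Y|\ge n/(4k)-\alpha n\ge\alpha n$, which proves (i). It also follows that each type $0\le i\le k$ is attained by at least $(4k)^{-k}n^k\ge(18k+1)\alpha n^k$ tuples. Since $p+2\le k$, \eqref{parity} gives (ii).
\end{proof}

We show that these $A$ and $p$ satisfy Lemma~\ref{absorb}. From now on implicit constants depend only on $k$ and $m$.

A \emph{connector} for $u,v$ is a tuple $Z\in V^{2k-1}$ such that each of $(u,Z)$ and $(v,Z)$ can be rearranged into two edges. A linked pair has at least $\alpha^3n^{2k-1}$ connectors. Indeed, if $u\sim v$, take any $S\in N(u)\cap N(v)$ followed by any edge. Otherwise take $Z=(z,S,S')$ with $u\sim z\sim v$, $S\in N(u)\cap N(z)$ and $S'\in N(z)\cap N(v)$. The two rearrangements are $(u,S),(z,S')$ and $(z,S),(v,S')$.

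Fix a nonempty set $W$ satisfying \eqref{good}. Write $|W|=kt$ and $|W\cap A|=pt+2b$, where $b\in\mathbb Z$ and $|b|\le m$. Choose a list $\mathcal E$ of $t+|b|$ edges and a list $\mathcal F$ of $|b|$ edges, with types as follows.
\begin{itemize}
\item If $b\ge0$, the last $b$ edges of $\mathcal E$ have type $p+2$, and all other edges in the two lists have type $p$.
\item If $b<0$, the edges of $\mathcal E$ have type $p$ and those of $\mathcal F$ have type $p+2$.
\end{itemize}
By Lemma~\ref{structure}(ii) there are at least $\alpha n^k$ choices for each edge. (If $A=\emptyset$ and $p=0$, then $b=0$ and every edge has type $0$.)

The list $\mathcal E$ has $s:=k(t+|b|)$ entries, as do $W$ and $\mathcal F$ together, and the two collections have equally many entries in $A$. So we can label the entries of $W$ and $\mathcal F$ as $u_1,\dots,u_s$, and those of $\mathcal E$ as $v_1,\dots,v_s$, with $u_i$ and $v_i$ in the same part. By Lemma~\ref{structure}(i) they are linked; choose a connector $Z_i$ for each pair.

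The tuple $(\mathcal E,\mathcal F,Z_1,\dots,Z_s)$ has length $kq$, where $q:=2s+|b|=O(1)$, and it can be chosen in $\Omega(n^{kq})$ ways. Only $O(n^{kq-1})$ tuples of this length repeat an entry or meet $W$. For any other choice, let $U$ be its set of entries. Then
\begin{itemize}
\item $H[U]$ has a perfect matching, made of $\mathcal F$ and two edges on each $\{v_i\}\cup Z_i$;
\item $H[U\cup W]$ has a perfect matching, made of $\mathcal E$ and two edges on each $\{u_i\}\cup Z_i$.
\end{itemize}
Each $U$ arises at most $(kq)!$ times. Hence $W$ is absorbed by $\Omega(n^{kq})$ matchings with $q$ edges.

Finally, given $D$, draw $\lfloor n^{1/3}\rfloor$ edges of $H$ independently and uniformly at random. As $H$ has $\Omega(n^k)$ edges, a random edge meets a given set of at most $k$ vertices with probability $O(1/n)$. So with probability $1-O(n^{-1/3})$ the edges drawn form a matching $M$ that avoids $D$.

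For each $W$ as above, split the draws into $\Omega(n^{1/3})$ disjoint groups of $q$, ignoring any remainder. Independently, each group is a matching that absorbs $W$ with probability $\Omega(1)$. So all groups fail with probability $\exp(-\Omega(n^{1/3}))$. There are at most $n^m$ sets $W$, so in some outcome $M$ is a matching that avoids $D$ and contains an absorbing group for every $W$. This $M$ absorbs each such $W$ that is disjoint from $V(M)$, and it trivially absorbs $W=\emptyset$.\qed

\section{The lower bound in Theorem~\ref{main}}\label{lower}
The definition of $c^*_{k,\ell}$ provides $k$-graphs of arbitrarily large order with $\hd_\ell\ge c^*_{k,\ell}-\theta$ and no perfect fractional matching, and hence no perfect matching. Theorem~\ref{main} needs such examples for \emph{every} large $n\in k\mathbb N$. This point is taken as immediate in~\cite{tz}, and it also follows from the known value of $c^*_{k,\ell}$. For completeness we give a direct argument. The averaging of the lightest weights is taken from~\cite{afh}.

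\begin{prop}
For each $\theta>0$ and all sufficiently large $n$, some $n$-vertex $k$-graph $H$ with $\hd_\ell(H)\ge c^*_{k,\ell}-2\theta$ has no perfect fractional matching.
\end{prop}

\begin{proof}
Take a $k$-graph $G$ of large order $s$ with $\hd_\ell(G)\ge c^*_{k,\ell}-\theta$ and no perfect fractional matching. By Farkas' lemma, its vertices have real weights with negative total such that every edge has nonnegative weight. Let $L$ consist of $\ell$ lightest vertices, and replace their weights by their mean $a$. Now every vertex has weight at least $a$. The total weight and the weights of the edges containing $L$ are unchanged.

Replace each vertex by $\lfloor n/s\rfloor$ or $\lceil n/s\rceil$ copies of the same weight, making $n$ vertices in all. Let the edges of $H$ be all $k$-sets of nonnegative weight. For large $n$ the total weight is negative, so $H$ has no perfect fractional matching.

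Every $\ell$-set $S$ in $H$ has weight at least $\ell a$. So, for each edge $L\cup R$ of $G$, adding to $S$ one new copy of each vertex of $R$ gives an edge of $H$. Hence $\delta_\ell(H)\ge\delta_\ell(G)(n/s-\ell-1)^{k-\ell}$. This gives the claimed bound when $s$ is large in terms of $k$ and $\theta$, and $n$ is large in terms of $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afh} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{azuma} K.~Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{cghw} Y.~Chang, H.~Ge, J.~Han and G.~Wang, Matching of given sizes in hypergraphs, arXiv:2106.16068.

\bibitem{han} J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, arXiv:1409.5931.

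\bibitem{hlwy} J.~Han, H.~Lu, B.~Wang and F.~Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.

\bibitem{ht} J.~Han and A.~Treglown, The complexity of perfect matchings and packings in dense hypergraphs, arXiv:1609.06147.

\bibitem{jx} F.~Joos and X.~Xie, Counting tight Hamilton cycles in Dirac hypergraphs, arXiv:2604.14978.

\bibitem{kkm} P.~Keevash, F.~Knox and R.~Mycroft, Polynomial-time perfect matchings in dense hypergraphs, arXiv:1307.2608.

\bibitem{kot} D.~K\"uhn, D.~Osthus and T.~Townsend, Fractional and integer matchings in uniform hypergraphs, \emph{European J. Combin.} 38 (2014), 83--96.

\bibitem{ksw} M.~Kwan, R.~Safavi and Y.~Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.

\bibitem{lo} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{ms} A.~Milojevi\'c and B.~Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

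\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{tz1} A.~Treglown and Y.~Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, arXiv:1210.7356.

\bibitem{tz2} A.~Treglown and Y.~Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, arXiv:1210.7359.

\bibitem{tz} A.~Treglown and Y.~Zhao, A note on perfect matchings in uniform hypergraphs, arXiv:1503.03357.

\end{thebibliography}
\end{document}
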